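\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Yud}{Yudovich's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ke}{\mathcal K_\varepsilon}
\newcommand{\Me}{\mathcal M_\varepsilon}
\newcommand{\Rep}{\mathcal R_\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability of concentrated steady Euler flows]{A short proof of the stability of steady planar Euler flows with concentrated vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of G. Wang: in a bounded planar domain, the set of energy-maximizing steady Euler flows with one concentrated vortex, or two of opposite signs, near an isolated local minimum of the Kirchhoff--Routh function is nonlinearly stable in $L^p$ for $1<p<+\infty$. We also prove the existence and concentration of these flows for any number of vortices. The triangle inequality for the metric $\ln(1+|x-y|/\eps)$ determines the stream function of a maximizer up to a bounded error. This estimate and the convexity of the energy give both the size of the vortex cores and stability.
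\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The vorticity equation}
Throughout, $D\subset\mathbb R^2$ is a bounded, simply connected domain with smooth boundary. The vorticity $\omega$ of an ideal fluid confined to $D$ obeys
\begin{equation}\label{euler}
\partial_t\omega+\nabla^\perp\cG\omega\cdot\nabla\omega=0,\qquad x=(x^1,x^2)\in D,\ t>0.
\end{equation}
Here $\nabla^\perp=(\partial_{x^2},-\partial_{x^1})$, and $\cG$ is the inverse of $-\Delta$ with zero boundary values:
\[
\cG f(x)=\int_DG(x,y)f(y)\,dy,\qquad G(x,y)=-\frac1{2\pi}\ln|x-y|-h(x,y).
\]
We use the following notation.
\begin{itemize}
\item $|A|$ is the area of $A$, and $B_r(x)$ is the open disk of radius $r$ about $x$.
\item $\langle f,g\rangle=\int_Dfg\,dx$. The norm and the distance in $L^p(D)$ are $\|\cdot\|_p$ and $\dist_p$.
\item $E(f)=\frac12\langle f,\cG f\rangle$ is the kinetic energy.
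\item $f_+=\max\{f,0\}$, and $\supp f$ is the essential support of $f$. Functions are extended by zero when necessary.
\item $g$ is a \emph{rearrangement} of $f$ in $\Omega$ if $|\Omega\cap\{g>s\}|=|\Omega\cap\{f>s\}|$ for all $s\in\mathbb R$.
\end{itemize}

All that we need about the evolution is contained in the following classical result \cite{Y}; see \cite[Chapter 2]{MP} and \cite[Section 3]{B3}.

\begin{Yud}
For each $\omega_0\in L^\infty(D)$, equation \eqref{euler} has exactly one bounded weak solution $\omega(t)$, $t\ge0$, with $\omega(0)=\omega_0$. It has the form $\omega(t)=\omega_0\circ X_t^{-1}$, where $X_t$ is an area-preserving homeomorphism of $D$. The map $t\mapsto\omega(t)$ is continuous in $L^p(D)$ for $1\le p<+\infty$, and $E(\omega(t))=E(\omega_0)$.
\end{Yud}

\subsection{Steady solutions and stable sets}

\begin{definition}
A function $\omega\in L^\infty(D)$ is a \emph{steady solution} of \eqref{euler} if
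\[
\int_D\omega\,\nabla^\perp\cG\omega\cdot\nabla\zeta\,dx=0\qquad\text{for all }\zeta\in C_c^\infty(D).
\]
\end{definition}

\begin{definition}
A nonempty set $\mathcal M\subset L^\infty(D)$ is \emph{stable in $L^p$} if to each $\eta>0$ there corresponds a $\delta>0$ such that every solution with $\omega_0\in L^\infty(D)$ and $\dist_p(\omega_0,\mathcal M)<\delta$ satisfies $\dist_p(\omega(t),\mathcal M)<\eta$ for all $t\ge0$.
\end{definition}

No condition is placed on the sign, the support or the size in $L^\infty$ of $\omega_0$.

\subsection{Concentrated steady flows}
Fix nonzero real numbers $\kappa_1,\dots,\kappa_k$, with signs $\sigma_1,\dots,\sigma_k\in\{\pm1\}$. Their Kirchhoff--Routh function is
\[
W(x_1,\dots,x_k)=\frac12\sum_{i=1}^k\kappa_i^2h(x_i,x_i)-\sum_{i<j}\kappa_i\kappa_jG(x_i,x_j),
\]
defined for distinct points of $D$. Suppose that $W$ has an isolated local minimum at $\bar x=(\bar x_1,\dots,\bar x_k)$. Take $\bar r>0$ so small that the disks $U_i=B_{\bar r}(\bar x_i)$ have disjoint closures contained in $D$, and that $\bar x$ is the only minimum point of $W$ on $\overline U_1\times\dots\times\overline U_k$.

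For $0<\eps<\bar r$, let $\Pi^1_\eps,\dots,\Pi^k_\eps$ be radial nonincreasing functions on $\mathbb R^2$ such that, for a fixed $M>0$,
\begin{equation}\label{profiles}
0\le\Pi^i_\eps\le M\eps^{-2},\qquad \supp\Pi_\eps^i\subset\overline{B_\eps(0)},\qquad m_i:=\int_{\mathbb R^2}\Pi^i_\eps\,dx\to|\kappa_i|\ \text{ as }\eps\to0.
\end{equation}
Put $w^0_i=\Pi^i_\eps(\cdot-\bar x_i)$ and $w^0=\sum_i\sigma_iw_i^0$. The admissible class is
\[
\Ke=\Big\{w=\sum_{i=1}^k\sigma_iw_i\ \Big|\ w_i\text{ is a rearrangement of }w_i^0\text{ in }D,\ \ \supp w_i\subset\overline U_i\Big\}.
\]
Thus the components $w_i$ of any $w\in\Ke$ are nonnegative. The class $\Ke$ is contained in the set $\Rep$ of all rearrangements of $w^0$ in $D$. Let
\[
e_\eps=\sup_{\Ke}E,\qquad \Me=\{\omega\in\Ke\mid E(\omega)=e_\eps\}.
\]

This variational problem goes back to Turkington \cite{T1} and Elcrat--Miller \cite{EM}. The next statement is the first of the two main theorems of Wang \cite{W}.

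\begin{theorem}[Existence]\label{thmE}
The set $\Me$ is nonempty for every $\eps\in(0,\bar r)$. Moreover:
\begin{itemize}
\item[(i)] if $\eps$ is small enough, every $\omega\in\Me$ is a steady solution of \eqref{euler};
\item[(ii)] given $\delta\in(0,\bar r)$, if $\eps$ is small enough then $\supp\omega_i\subset\overline{B_\delta(\bar x_i)}$ for all $\omega\in\Me$ and all $i$.
\end{itemize}
\end{theorem}

\subsection{The stability theorem}
The principal result of \cite{W} is the following.

\begin{theorem}[Stability]\label{thmS}
Assume that $k=1$, or that $k=2$ and $\kappa_1\kappa_2<0$. There is an $\eps_0>0$ such that $\Me$ is stable in $L^p$ whenever $0<\eps<\eps_0$ and $1<p<+\infty$.
\end{theorem}

The hypothesis says exactly that the signs $\sigma_i$ are \emph{distinct}. We use it in this form and treat the two cases together.

Our purpose is to prove both theorems using only Yudovich's Theorem and textbook properties of $\cG$. The proof in \cite{W} has two parts. The first confines the vortex cores by Turkington's method, which rests on two-sided bounds for Lagrange multipliers, and deduces a \emph{separation property}: $\sigma_i\cG\omega$ is larger near the $i$-th core than anywhere outside $U_i$. The second shows that $\Me$ is a compact isolated set of local maximizers on $\Rep$, and that all such sets are stable. It draws on Burton's theory of the weak closure of a rearrangement class \cite{B1,B2}.

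We shorten both parts. In the first, we reverse the order of the deductions. The energy of a maximizer bounds the mean distance between points of $\omega_i$ in the metric $\ln(1+|x-y|/\eps)$. The triangle inequality then gives a point $z_i$ with
\[
\cG\omega_i(x)=-\frac{m_i}{2\pi}\ln\big(\eps+|x-z_i|\big)+O(1)\qquad\text{on all of }D.
\]
Separation is read off from this formula before anything is known about the core, and it forces the core to have diameter $O(\eps)$. No Lagrange multiplier, truncated energy estimate or Riesz rearrangement inequality is needed. In the second part, we take a weak limit $w$ of perturbed solutions at their exit times, and rearrange $w^0$ so that it increases with $\cG w$. By separation the result lies in $\Ke$, and by convexity it equals $w$. This one step replaces the proofs of compactness and isolatedness and the study of weak closures.

Several ingredients are borrowed. The use of separation to place the maximizer of a linear functional in $\Ke$, followed by convexity, is Wang's argument for isolatedness \cite[Section 4]{W}; we apply it to a weak limit instead of an element of $\Rep$. The convexity step is due to Burton \cite{B1}, as is the device of transporting a maximizer by the perturbed flow \cite{B3}. Comparison with concentrated or translated competitors belongs to Turkington's method \cite{T1}, and the control of the logarithmic spread of a vortex by its energy is also well known; see \cite{T2}. What we add is the triangle-inequality derivation of the formula above and the direct route from it to both theorems.

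We close with some related work. For vortex patches, stability results of this kind were first obtained by Cao--Wang \cite{CW1,CW2}. Wang--Zuo \cite{WZ} treat sign-changing maximizers without a support constraint, using multiplier estimates and the stability criterion of \cite{W}. Cao--Wang--Wang \cite{CWW} show that each energy-maximizing patch in a smooth convex domain is stable. Cao--Wang \cite{CW3} prove that nearly radial concentrated vortices, with the same restriction on signs, persist for all time. Their bounds contain an error that vanishes only as $\eps\to0$, so they do not give Theorem \ref{thmS}. We know of no earlier proof of that theorem in full generality other than the one in \cite{W}.

Section 2 contains two elementary lemmas. In Section 3 we show that separation implies stability. In Section 4 we prove separation and deduce Theorem \ref{thmS} from Theorem \ref{thmE}, whose proof occupies Section 5.

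\section{Preliminaries}

We recall the standard properties of the Green operator; see \cite{GT}. For $1<p<+\infty$, $\cG$ is bounded from $L^p(D)$ to $W^{2,p}(D)$. Hence it is compact from $L^p(D)$ to $C(\overline D)$, and it maps $L^\infty(D)$ into $C^1(\overline D)$. In particular, $E$ is weakly sequentially continuous on $L^p(D)$ and Lipschitz on its bounded subsets. Since $\cG$ is symmetric,
\begin{equation}\label{quad}
E(u)=E(w)+\langle u-w,\cG w\rangle+E(u-w),\qquad u,w\in L^2(D),
\end{equation}
and $E(u-w)=\frac12\|\nabla\cG(u-w)\|_2^2>0$ unless $u=w$. The function $h$ is continuous on $D\times D$. By the maximum principle, $G\ge0$ and $h$ is bounded on each $D\times\overline U_i$.

The first lemma is classical (see \cite{R,B1}). We include its proof.

\begin{lemma}\label{order}
Let $\Omega\subset\mathbb R^2$ be bounded and open, $f\in L^\infty(\Omega)$ and $\psi\in C(\overline\Omega)$. Then $f$ has a rearrangement $u$ in $\Omega$ such that
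\begin{itemize}
\item[(i)] for all $x,y\in\Omega$ and $\sigma=\pm1$, $\ \sigma\psi(x)>\sigma\psi(y)$ implies $\sigma u(x)\ge\sigma u(y)$;
\item[(ii)] $\int_\Omega u\psi\,dx\ge\int_\Omega v\psi\,dx$ for every rearrangement $v$ of $f$ in $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Rank the points of $\Omega$ by the value of $\psi$, breaking ties by the first coordinate:
\[
\tau(x)=|\{y\in\Omega\mid\psi(y)>\psi(x)\}|+|\{y\in\Omega\mid\psi(y)=\psi(x),\ y^1<x^1\}|.
\]
Given $0<s<|\Omega|$, choose $t$ with $|\{\psi>t\}|\le s\le|\{\psi\ge t\}|$, and then $a$ such that $A=\{\psi>t\}\cup\{\psi=t,\ x^1<a\}$ has area $s$. We have $\tau\le s$ on $A$ and $\tau\ge s$ off $A$. Thus $|\{\tau<s\}|\le s\le|\{\tau\le s\}|$ for all such $s$, which means that $\tau:\Omega\to[0,|\Omega|]$ preserves measure. Let $f^*$ be the nonincreasing function on $[0,|\Omega|]$ with the same distribution as $f$. Then $u=f^*\circ\tau$ is a rearrangement of $f$. It satisfies (i), because $\psi(x)>\psi(y)$ implies $\tau(x)\le\tau(y)$.

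For (ii) we may add constants and assume $f,\psi\ge0$. Then
\[
\int_\Omega v\psi\,dx=\int_0^\infty\!\!\int_0^\infty|\{v>s\}\cap\{\psi>t\}|\,ds\,dt
\le\int_0^\infty\!\!\int_0^\infty\min\big\{|\{f>s\}|,|\{\psi>t\}|\big\}\,ds\,dt.
\]
Equality holds for $v=u$, since by (i) one of the sets $\{u>s\}$, $\{\psi>t\}$ contains the other.
\end{proof}

\begin{lemma}\label{convex}
Let $v_n\in\Rep$ converge weakly to $w$ in $L^2(D)$, with $E(v_n)\to e_\eps$. Suppose that some $u\in\Ke$ satisfies $\langle u,\cG w\rangle\ge\langle v_n,\cG w\rangle$ for all $n$. Then $w=u\in\Me$, and $v_n\to w$ in $L^p(D)$ for every $p<+\infty$.
\end{lemma}

\begin{proof}
In the limit, $E(w)=e_\eps$ and $\langle u-w,\cG w\rangle\ge0$. So \eqref{quad} gives
\[
e_\eps\ge E(u)\ge e_\eps+E(u-w),
\]
whence $w=u\in\Me$. Since $\|v_n\|_2=\|u\|_2$, the convergence is strong in $L^2(D)$. The $v_n$ are uniformly bounded, so it is also strong in $L^p(D)$.
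\end{proof}

\section{A stability criterion}

In this section $\eps\in(0,\bar r)$ and $p\in(1,+\infty)$ are fixed.

\begin{proposition}\label{crit}
Suppose that the signs $\sigma_i$ are distinct and that $\Me\neq\varnothing$. Suppose also that for every $\omega\in\Me$ and every $i$ there is a measurable set $S_i\subset D$ with
\begin{equation}\label{gap}
|S_i|>\pi\eps^2,\qquad \inf_{S_i}\sigma_i\cG\omega\ge1+\sup_{D\setminus U_i}\sigma_i\cG\omega.
\end{equation}
Then $\Me$ is stable in $L^p$.
\end{proposition}

\begin{proof}
Suppose not. Since solutions are continuous in time, for every small $\eta>0$ there are solutions $\omega^n$, times $t_n$ and functions $f_n\in\Me$ with
\[
\|\omega^n(0)-f_n\|_p\to0,\qquad\dist_p(\omega^n(t_n),\Me)=\eta.
\]
We take $\eta$ so small that $\|f\|_p\le2\eta$ implies $\|\cG f\|_\infty\le1/4$. Let $X^n_t$ be the flow of $\omega^n$, and set $v_n=f_n\circ(X^n_{t_n})^{-1}\in\Rep$. Then $\|\omega^n(t_n)-v_n\|_p=\|\omega^n(0)-f_n\|_p\to0$. Together with the conservation of energy, this gives
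\begin{equation}\label{exit}
\dist_p(v_n,\Me)\to\eta,\qquad E(v_n)\to e_\eps.
\end{equation}

Pass to a subsequence with a weak limit $w$ in $L^2(D)$, so that $\cG v_n\to\cG w$ uniformly. For large $n$ we have $\|\cG w-\cG v_n\|_\infty<1/4$, and $\|v_n-\omega\|_p\le2\eta$ for some $\omega\in\Me$. Fix one such $\omega$, with its sets $S_i$. Then $\|\cG w-\cG\omega\|_\infty<1/2$, and \eqref{gap} yields
\begin{equation}\label{gapw}
\sigma_i\cG w(x)>\sigma_i\cG w(y)\qquad\text{for }x\in S_i,\ y\in D\setminus U_i.
\end{equation}

Let $u\in\Rep$ be given by Lemma \ref{order} with $\Omega=D$, $f=w^0$ and $\psi=\cG w$. Because the signs are distinct, $(\sigma_iu)_+$ is a rearrangement of $w_i^0$, and $u=\sum_i\sigma_i(\sigma_iu)_+$ a.e. In particular $|\{\sigma_iu>0\}|\le\pi\eps^2<|S_i|$, so $\sigma_iu(x)\le0$ at some $x\in S_i$. By \eqref{gapw} and Lemma \ref{order}(i), $\sigma_iu\le0$ on all of $D\setminus U_i$. Hence $u\in\Ke$.

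By Lemma \ref{order}(ii), $\langle u,\cG w\rangle\ge\langle v_n,\cG w\rangle$ for all $n$. Lemma \ref{convex} now shows that $\dist_p(v_n,\Me)\to0$, contrary to \eqref{exit}.
\end{proof}

\section{Proof of Theorem \ref{thmS}}

The two lemmas of this section hold for any $k$ and any signs, and their proofs do not use Theorem \ref{thmE}. We take $\eps<\bar r/2$ so small that $|\kappa_i|/2\le m_i\le2|\kappa_i|$ for all $i$. The constants $C$, and those implied by $O(1)$, depend only on $D$, $M$, the $\kappa_i$ and the disks $U_i$. Since these disks have disjoint closures, every $w\in\Ke$ satisfies
\begin{equation}\label{cross}
\cG w_j=O(1)\quad\text{on }U_i,\qquad j\ne i.
\end{equation}

\begin{lemma}[Stream function of a maximizer]\label{stream}
For every $\omega\in\Me$ and every $i$ there is a point $z_i\in U_i\cap\supp\omega_i$ such that
\[
\cG\omega_i(x)=-\frac{m_i}{2\pi}\ln\big(\eps+|x-z_i|\big)+O(1),\qquad x\in D.
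\]
\end{lemma}

\begin{proof}
The function
\[
d(x,y)=\ln\Big(1+\frac{|x-y|}{\eps}\Big)
\]
is a metric, because $1+a+b\le(1+a)(1+b)$ for $a,b\ge0$. Write
\[
\ln\frac1{|x-y|}=\ln\frac1\eps-d(x,y)+\ln\Big(1+\frac\eps{|x-y|}\Big).
\]
Let $w\in\Ke$. Splitting the integral at $|x-y|=\eps$ and using \eqref{profiles}, we get
\[
0\le\int\ln\Big(1+\frac\eps{|x-y|}\Big)w_i(y)\,dy\le m_i\ln2+M\int_{B_1(0)}\ln\Big(1+\frac1{|y|}\Big)dy\le C.
\]
As $h$ is bounded on $D\times\overline U_i$, it follows that
\begin{equation}\label{pot}
2\pi\cG w_i(x)=m_i\ln\frac1\eps-\int d(x,y)w_i(y)\,dy+O(1),\qquad x\in D.
\end{equation}
With \eqref{cross}, this gives
\[
4\pi E(w)=\sum_im_i^2\ln\frac1\eps-\sum_i\iint d(x,y)w_i(x)w_i(y)\,dx\,dy+O(1).
\]
For $w=w^0$ the $i$-th double integral is at most $m_i^2\ln3$. Since $E(\omega)\ge E(w^0)$ and $d\ge0$, we conclude that
\[
\iint d(x,y)\omega_i(x)\omega_i(y)\,dx\,dy\le C\qquad\text{for each }i.
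\]
Averaging in $x$ against the probability density $\omega_i/m_i$, we find $z_i\in U_i\cap\supp\omega_i$ with $\int d(z_i,y)\omega_i(y)\,dy\le C$. By the triangle inequality, for every $x$,
\[
\Big|\int d(x,y)\omega_i(y)\,dy-m_i\,d(x,z_i)\Big|\le\int d(z_i,y)\omega_i(y)\,dy\le C.
\]
Inserting this in \eqref{pot} with $w=\omega$ proves the lemma.
\end{proof}

\begin{lemma}[Separation]\label{sep}
There is a constant $R$, independent of $\eps$, with the following property. Let $\omega\in\Me$, let $z_i$ be as in Lemma \ref{stream}, and put $S_i=U_i\cap B_{4\eps}(z_i)$. Then $|S_i|>\pi\eps^2$, and
\begin{equation}\label{sepin}
\sigma_i\cG\omega(x)\ge1+\sigma_i\cG\omega(y)
\end{equation}
for all $x\in S_i$ and $y\in U_i\setminus B_{R\eps}(z_i)$. If the signs are distinct, then \eqref{sepin} holds for all $x\in S_i$ and $y\in D\setminus B_{R\eps}(z_i)$.
\end{lemma}

\begin{proof}
Contracting $U_i$ towards $z_i$ by the factor $2\eps/\bar r$ gives a disk of radius $2\eps$ inside $S_i$. So $|S_i|>\pi\eps^2$.

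By \eqref{cross}, $\sigma_i\cG\omega=\cG\omega_i+O(1)$ on $U_i$. If the signs are distinct, then also $\sigma_i\cG\omega\le\cG\omega_i$ on all of $D$, because $G\ge0$. In either case Lemma \ref{stream} gives, for the points $x,y$ in question,
\[
\sigma_i\cG\omega(x)-\sigma_i\cG\omega(y)\ge\cG\omega_i(x)-\cG\omega_i(y)-C\ge\frac{m_i}{2\pi}\ln\frac{1+R}{5}-C.
\]
Since $m_i\ge|\kappa_i|/2$, a large fixed $R$ makes the right-hand side at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
By Theorem \ref{thmE}, $\Me$ is nonempty, and for small $\eps$ we have $|z_i-\bar x_i|\le\bar r/2$ for all $\omega\in\Me$ and all $i$. If also $R\eps<\bar r/2$, then $B_{R\eps}(z_i)\subset U_i$. Lemma \ref{sep} then gives \eqref{gap}, and Proposition \ref{crit} applies for every $p\in(1,+\infty)$.
\end{proof}

\section{Proof of Theorem \ref{thmE}}

Here $k$ and the signs are arbitrary.

\subsection{Existence and monotonicity of maximizers}
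Fix $\eps\in(0,\bar r)$. Take $v_n\in\Ke$ with $E(v_n)\to e_\eps$, converging weakly in $L^2(D)$ to some $w$. Apply Lemma \ref{order} in each disk $\Omega=U_i$, with $f=\sigma_iw_i^0$ and $\psi=\cG w$. The resulting functions add up to an element $u\in\Ke$ with $\langle u,\cG w\rangle\ge\langle v_n,\cG w\rangle$ for all $n$. By Lemma \ref{convex}, $w=u\in\Me$. Thus $\Me$ is nonempty.

The same argument applies to a constant sequence $v_n=\omega\in\Me$. It shows that every maximizer, after a change on a null set, satisfies
\begin{equation}\label{mono}
\sigma_i\cG\omega(x)>\sigma_i\cG\omega(y)\ \Longrightarrow\ \omega_i(x)\ge\omega_i(y),\qquad x,y\in U_i.
\end{equation}

\subsection{Size and location of the cores}
Let $\eps$ be small and $\omega\in\Me$, and take $z_i$, $S_i$ and $R$ from Lemma \ref{sep}. Since $|S_i|>\pi\eps^2$, the function $\omega_i$ vanishes at some $x\in S_i$. Hence \eqref{sepin} and \eqref{mono} give
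\begin{equation}\label{core}
\supp\omega_i\subset\overline{B_{R\eps}(z_i)}.
\end{equation}

Translate each core to $\bar x_i$ by setting $\tilde\omega=\sum_i\sigma_i\omega_i(\cdot+z_i-\bar x_i)$. If $R\eps<\bar r$, then $\tilde\omega\in\Ke$. For any $w\in\Ke$,
\begin{align*}
E(w)={}&-\frac1{4\pi}\sum_i\iint\ln|x-y|\,w_i(x)w_i(y)\,dx\,dy\\
&-\frac12\sum_i\iint h(x,y)w_i(x)w_i(y)\,dx\,dy+\sum_{i<j}\sigma_i\sigma_j\iint G(x,y)w_i(x)w_j(y)\,dx\,dy.
\end{align*}
The first sum takes the same value at $\omega$ and $\tilde\omega$. In the other two, $h$ is uniformly continuous on $\overline U_i\times\overline U_i$, and $G$ on $\overline U_i\times\overline U_j$. By \eqref{core} and $\sigma_im_i\to\kappa_i$, we obtain
\begin{equation}\label{loc}
0\le E(\omega)-E(\tilde\omega)=W(\bar x)-W(z_1,\dots,z_k)+o(1)
\end{equation}
as $\eps\to0$, uniformly in $\omega\in\Me$. On the compact set $\overline U_1\times\dots\times\overline U_k$ the function $W$ is continuous, and $\bar x$ is its only minimum point. Therefore $z_i\to\bar x_i$, uniformly in $\omega\in\Me$. Together with \eqref{core}, this proves (ii).

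\subsection{The maximizers are steady}
By (ii), for small $\eps$ every $\omega\in\Me$ satisfies $\supp\omega_i\subset\overline{B_{\bar r/2}(\bar x_i)}$. Let $\zeta\in C_c^\infty(D)$, and let $\Phi_s$ be the area-preserving flow of $\nabla^\perp\zeta$. For small $|s|$ the function $\omega^s=\omega\circ\Phi_{-s}$ belongs to $\Ke$, so \eqref{quad} gives
\[
\langle\omega^s-\omega,\cG\omega\rangle\le E(\omega^s)-E(\omega)\le0.
\]
Thus $s\mapsto\langle\omega^s,\cG\omega\rangle=\langle\omega,(\cG\omega)\circ\Phi_s\rangle$ has a local maximum at $s=0$. Since $\cG\omega\in C^1(\overline D)$, we may differentiate there:
\[
0=\int_D\omega\,\nabla\cG\omega\cdot\nabla^\perp\zeta\,dx=-\int_D\omega\,\nabla^\perp\cG\omega\cdot\nabla\zeta\,dx.
\]
This proves (i) and completes the proof of Theorem \ref{thmE}. \qed

\begin{remark}
Stability and steadiness only required the points $z_i$ to stay at a fixed positive distance from $\partial U_i$. By \eqref{loc}, this holds for small $\eps$ as soon as $W>W(\bar x)$ on the boundary of $U_1\times\dots\times U_k$. Theorem \ref{thmE}(i) and Theorem \ref{thmS} therefore remain true under this weaker assumption, which allows minimum points that are not isolated.
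\end{remark}

\end{document}
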